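\documentclass{article}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{{\bf A short proof of Kriesell's theorem on nonseparating \boldmath$K_4$-subdivisions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  \setlength{\parindent}{0em}
  \setlength{\parskip}{1.5ex}

  Let $G$ be a simple connected graph of minimum degree at least $4$, with a prescribed vertex $x$.
  {\sc Kriesell} proved that one can delete from $G$ the vertices of an induced subdivision of a wheel, the prism, or $K_{3,3}$
  so that a connected graph containing $x$ remains.

  We give a short proof from first principles. Starting with $x$, grow a connected set of vertices for as long as
  the rest of the graph contains a subdivision of $K_4$. When this stops, the rest of the graph is the desired subgraph.
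\end{abstract}

\section{Introduction}

{\sc K\"uhnel} asked whether every $4$-connected graph has a subdivision of $K_4$ whose vertices can be deleted without disconnecting it.
{\sc Kriesell} showed that it has, and that connectedness together with minimum degree at least $4$ is enough.
His main result reads as follows. Here a {\em wheel} is a cycle together with one further vertex, the {\em center},
adjacent to all vertices of the cycle (so $K_4$ is a wheel), and the {\em prism} consists of two disjoint triangles joined by a perfect matching.

\begin{theorem}
  {\rm \cite[Theorem 6]{Kriesell2011}}
  \label{T1}
  If $G$ is a simple connected graph with $\delta(G) \geq 4$ and $x \in V(G)$, then some induced subgraph $H$ of $G-x$
  is a subdivision of a wheel, the prism, or $K_{3,3}$ and leaves $G-V(H)$ connected.
\end{theorem}

The proof in \cite{Kriesell2011}, which is the only earlier one we know of, is an induction by deleting and contracting edges.
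It rests on a structure theorem describing the irreducible graphs in terms of nine kinds of bricks.
It also needs a lemma on cubic graphs, two case analyses which carry $H$ back through a contraction and through a deletion,
and a further one which disposes of the bricks.

We replace all of this by one extremal choice. Let $Y$ be a maximal connected set of vertices containing $x$ such that
$G-Y$ still contains a subdivision of $K_4$. A vertex of degree at most $3$ in $G-Y$ has a neighbor in $Y$,
so it lies on {\em every} subdivision of $K_4$ in $G-Y$. This forces $G-Y$ itself to be one of the graphs in Theorem \ref{T1} (Lemma \ref{L4}).
The only tool is {\sc Dirac}'s theorem on subdivisions of $K_4$ \cite{Dirac1952}. We prove that too,
since it results from making the same choice for cycles.

Maximizing a connected part of the complement is a classical way to find nonseparating paths and cycles.
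We take it from {\sc Tutte} \cite{Tutte1963} and from {\sc Thomassen} and {\sc Toft} \cite{ThomassenToft1981}.
The closest predecessors of Lemma \ref{L4} concern graphs in which every subdivision of $K_4$ is spanning.
{\sc Kriesell} \cite{Kriesell2008} found that the $3$-connected ones are the wheels, the prism, and $K_{3,3}$.
That paper studies the operation of deleting a vertex and then suppressing vertices of degree $2$, which we use as well.
Related descriptions, without the connectivity assumption, are due to
{\sc L\'ev\^eque}, {\sc Maffray}, and {\sc Trotignon} \cite[Lemma 2.2]{LevequeMaffrayTrotignon2012} and to
{\sc B{\l}asiok}, {\sc Kami\'nski}, {\sc Raymond}, and {\sc Trunck} \cite[Lemma 5]{BlasiokEtAl2019}.
The first concluding remark of \cite{Kriesell2011} asks whether the characterization from \cite{Kriesell2008}
can lead to a simpler answer to {\sc K\"uhnel}'s question.
What we add is that the list of graphs does not grow if the vertices of degree at least $4$ are allowed to be missed by subdivisions of $K_4$.
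This is the form which the extremal choice requires, and we prove it directly.

\section{Growing a connected set}

All graphs are finite and simple. By a $TK_k$ we mean a subgraph, not necessarily induced, which is a subdivision of $K_k$;
thus a $TK_3$ is a cycle. For $k \in \{3,4\}$, call a graph $F$ {\em $k$-tight} if
\begin{itemize}
  \item[(i)] $F$ contains a $TK_k$,
  \item[(ii)] some vertex of $F$ lies on every $TK_k$ in $F$, and
  \item[(iii)] each vertex of degree less than $k$ in $F$ lies on every $TK_k$ in $F$.
\end{itemize}

\begin{lemma}
  \label{L1}
  Let $k \in \{3,4\}$, and let $x$ be a vertex of a connected graph $G$ whose other vertices have degree at least $k$.
  If $G-x$ contains a $TK_k$, then $G-x$ has a $k$-tight induced subgraph $F$ such that $G-V(F)$ is connected.
\end{lemma}

{\bf Proof.}
Choose $Y \subseteq V(G)$ maximal such that $x \in Y$, $G[Y]$ is connected, and $F:=G-Y$ contains a $TK_k$.
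If $v \in V(F)$ has a neighbor in $Y$, then $v$ lies on every $TK_k$ in $F$, as otherwise we could add $v$ to $Y$.
Some vertex of $F$ has a neighbor in $Y$ because $G$ is connected, and each vertex of degree less than $k$ in $F$
has one because its degree in $G$ is at least $k$.
\hspace*{\fill}$\Box$

\medskip

So we have to determine the tight graphs. We begin with $k=3$.

\begin{lemma}
  \label{L2}
  Every $3$-tight graph $F$ is a cycle.
\end{lemma}

{\bf Proof.}
By (i) and (iii), $\delta(F) \geq 2$. By (ii), $F-u$ is a forest for some vertex $u$.
A vertex $v$ of degree at most $1$ in this forest has degree $2$ in $F$. By (iii), $F-v$ is a forest, too.
It has no isolated vertices, and only the two neighbors of $v$ can be leaves, so it is a path between these two.
\hspace*{\fill}$\Box$

\medskip

These two lemmas yield the nonseparating induced cycles known from \cite{ThomassenToft1981},
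and with them a familiar form of {\sc Dirac}'s theorem \cite{Dirac1952}.

\begin{lemma}
  \label{L3}
  If a graph $G$ has at least two vertices, and at most one of them has degree less than $3$, then $G$ contains a $TK_4$.
\end{lemma}

{\bf Proof.}
Some component satisfies the hypothesis, so we may assume that $G$ is connected. Let $x$ be a vertex of minimum degree.
Then $\delta(G-x) \geq 2$, so $G-x$ contains a cycle. By Lemmas \ref{L1} and \ref{L2}, there is an induced cycle $F$ in $G-x$
such that $G-V(F)$ is connected. Every vertex of $F$ has a neighbor outside $F$, so we can attach three vertices of $F$
as leaves to a spanning tree of $G-V(F)$. The smallest subtree containing these three leaves forms a $TK_4$ with $F$.
\hspace*{\fill}$\Box$

\section{Wheels, the prism, and \boldmath$K_{3,3}$}

A vertex is {\em suppressible} if it has exactly two neighbors and these are nonadjacent.
To {\em suppress} it is to delete it and join its two neighbors by an edge.
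The resulting graph is simple and has at least two vertices, all of which have kept their degrees.
It contains a $TK_4$ if and only if the original graph does.
For a set $S$ of vertices, $N(S)$ denotes the set of vertices outside $S$ with a neighbor in $S$.

\begin{lemma}
  \label{L4}
  Every $4$-tight graph $F$ is a subdivision of a wheel, the prism, or $K_{3,3}$.
\end{lemma}

{\bf Proof.}
We use induction on $|V(F)|$. Suppose first that some vertex $w$ has degree at most $2$.
By (i) and (iii), $w$ has two neighbors $a,b$, and every $TK_4$ contains $awb$ as part of a subdivided edge.
If $a,b$ were adjacent, replacing $awb$ by $ab$ would give a $TK_4$ avoiding $w$. So we may suppress $w$, obtaining a graph $F'$ which satisfies (i).
For any $v \in V(F')$, a $TK_4$ in $F'-v$ yields one in $F-v$. Hence $F'$ satisfies (iii), and it satisfies (ii) with the vertex $a$.
As $F$ is a subdivision of $F'$, we are done by induction.

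From now on let $\delta(F) \geq 3$, and call a vertex {\em cubic} if it has degree $3$ in $F$.
By (ii), some $F-u$ contains no $TK_4$, so by Lemma \ref{L3} there is a cubic vertex. We make two observations.

\begin{itemize}
  \item[(A)]
    {\em If $v$ is cubic and, starting from $F-v$, we can suppress $s \geq 0$ vertices one after another,
    then $v$ has at least $s+2$ cubic neighbors.}
\end{itemize}

Indeed, the vertices of degree less than $3$ in $F-v$ are the cubic neighbors of $v$, and each suppression lowers the number of such vertices by one.
The final graph has no $TK_4$ by (iii), so at least two of them remain by Lemma \ref{L3}.
Thus $v$ always has two cubic neighbors, it has three if one suppression is possible, and a second suppression is never possible.

\begin{itemize}
  \item[(B)]
    {\em If $S$ is a nonempty set of cubic vertices and $|N(S)| \leq 1$, then $V(F)=S \cup N(S)$.}
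\end{itemize}

Indeed, a vertex outside $S \cup N(S)$ has degree at least $3$ in $F-S$. If there were any such vertices,
then $F-S$ would contain a $TK_4$ by Lemma \ref{L3}, contrary to (iii).

By (A), no triangle contains exactly one cubic vertex. This leaves three cases.

\medskip

{\bf Case 1.} Some triangle contains exactly two cubic vertices.

Let $c$ be its third vertex. The subgraph induced by the cubic neighbors of $c$ has a component $Q$ with at least one edge.
Take any $v \in V(Q)$ and a neighbor $u$ of $v$ in $Q$, and write $N(v)=\{u,c,w\}$.
Since $c$ is not cubic, (A) applied to $v$ shows that $w$ is cubic, and (A) applied to $u$ shows that $v$ is not suppressible in $F-u$.
The latter means that $w$ is adjacent to $c$, so $w \in V(Q)$.
Hence $Q$ is an induced cycle with $N(V(Q))=\{c\}$, and $F$ is a wheel by (B).

\medskip

{\bf Case 2.} Some triangle consists of three cubic vertices $v_1,v_2,v_3$.

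Let $w_i$ be the neighbor of $v_i$ outside this triangle. We claim that, for $\{h,i,j\}=\{1,2,3\}$,
\[ \mbox{if } w_i \neq w_j \mbox{, then } w_h \mbox{ is cubic and } w_iw_j \in E(F). \]
For if $w_i \neq w_j$, then we can suppress $v_i$ in $F-v_h$, which creates the edge $w_iv_j$.
By (A), $w_h$ is cubic, and $v_j$ cannot be suppressed next. So its neighbors $w_i,w_j$ are adjacent, as claimed.

If $w_1=w_2=w_3$, then $F \cong K_4$ by (B).
If $w_1,w_2,w_3$ are distinct, then they are cubic and form a triangle, and $F$ is the prism by (B).
Otherwise we may assume that $w_1 \neq w_2=w_3$. Then $w_3$ is cubic, with neighbors $v_2,v_3,w_1$.
Now (B) with $S=\{v_1,v_2,v_3,w_3\}$ gives $V(F)=S \cup \{w_1\}$, so $w_1$ has only the neighbors $v_1,w_3$, contrary to $\delta(F) \geq 3$.

\medskip

{\bf Case 3.} No triangle contains a cubic vertex.

Let $v$ be any cubic vertex. By (A), it has a cubic neighbor $a$. As $a$ is on no triangle, we can suppress $a$ in $F-v$.
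So, by (A), all neighbors of $v$ are cubic, and since $v$ was arbitrary, so are all neighbors of $a$.
Let $b \in N(v)-\{a\}$. As $b$ is not adjacent to $a$, it keeps its two neighbors in $F-v$ when $a$ is suppressed.
These are nonadjacent before the suppression and, by (A), adjacent after it.
So they are the ends of the new edge, which means that $N(b)=N(a)$ in $F$.
Therefore $N(v)$ and $N(a)$ are the color classes of a $K_{3,3}$ consisting of cubic vertices, and $F \cong K_{3,3}$ by (B).
\hspace*{\fill}$\Box$

\section{Nonseparating subdivisions in connected graphs of minimum degree at least \boldmath$4$}

We now obtain Theorem \ref{T1}, with two small additions: the degree of $x$ is irrelevant, and $H$ has a spanning $TK_4$.

\begin{theorem}
  \label{T2}
  Let $G$ be a connected graph on at least two vertices in which all vertices, except possibly $x$, have degree at least $4$.
  Then some induced subgraph $H$ of $G-x$ is a subdivision of a wheel, the prism, or $K_{3,3}$ and leaves $G-V(H)$ connected.
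  Moreover, $H$ can be chosen to have a spanning $TK_4$.
\end{theorem}

{\bf Proof.}
Since $\delta(G-x) \geq 3$, there is a $TK_4$ in $G-x$ by Lemma \ref{L3}.
Lemma \ref{L1} gives a $4$-tight induced subgraph $H$ of $G-x$ with $G-V(H)$ connected, and $H$ has the required shape by Lemma \ref{L4}.

By (i), $H$ contains a $TK_4$, and by (iii) this passes through all vertices of degree at most $3$ in $H$.
A vertex of larger degree can only be the center of a subdivided wheel. Deleting it leaves just one cycle, so it lies on the $TK_4$ as well.
\hspace*{\fill}$\Box$

\medskip

The spanning $TK_4$ gives the statement which answers {\sc K\"uhnel}'s question.

\begin{corollary}
  {\rm \cite[Corollary 2]{Kriesell2011}}
  \label{C1}
  If $G$ is connected, $\delta(G) \geq 4$, and $x \in V(G)$, then $G-x$ contains a subdivision $T$ of $K_4$ for which $G-V(T)$ is connected.
\end{corollary}

\section{Concluding remarks}

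1. We may prescribe more than one vertex. Let $G$ be connected, let $X$ be a nonempty set of vertices with $G[X]$ connected,
and suppose that all vertices outside $X$ have degree at least $4$.
Then a subgraph $H$ as in Theorem \ref{T2} can be found in $G-X$ if and only if $G-X$ contains a $TK_4$.
Necessity is clear. For sufficiency, require $X \subseteq Y$ instead of $x \in Y$ in the proof of Lemma \ref{L1}.

2. The proof of Lemma \ref{L1} uses only that no single vertex can be added to $Y$, so $H$ can be found greedily.
Start with $Y=\{x\}$, and add a vertex $v \in N(Y)$ to $Y$ whenever $G-Y-v$ contains a $TK_4$.
A vertex which fails this test once will fail it for every larger $Y$.
Hence fewer than $|V(G)|$ tests are needed, and the candidates may be tried in any order.

3. The decomposition into bricks \cite[Theorem 5]{Kriesell2011}, which was developed in order to prove Theorem \ref{T1},
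is of interest in its own right. Our argument neither uses nor reproves it.

\end{document}
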